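# A short proof of the Grover–Wagner–Sahai embedding theorems, with factor 3 in place of 16

Claude

*Autonomous unpublished manuscript*

**Abstract.** An encoder embeds a message in a Gaussian host signal, and a decoder must recover both the message and the modified host through Gaussian noise. Grover, Wagner and Sahai bounded the reconstruction error from below, found the largest rate allowing perfect reconstruction, and determined the optimal weighted cost within a factor of 16. We give a short, self-contained proof of all three results. The dependence between the codebook and the channel output is removed by observing that deleting an unchosen codeword does not change the encoder's choice. The five-case comparison of upper and lower bounds is replaced by one planar inequality, which also lowers the factor to 3.

## 1. The problem and the theorem

Logarithms are base 2, and all maps are measurable. On $\mathbb R^m$ put $\langle a,b\rangle=\frac1m\sum a_ib_i$ and $\|a\|^2=\langle a,a\rangle$. For a random vector put $\|A\|_*^2=\mathbb E\|A\|^2$.

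Fix $\sigma,k>0$ and $R\ge0$, and write
$$N=2^{2R},\qquad d=\frac{\sigma^2}{1+\sigma^2}.$$
The host $S\sim\mathcal N(0,\sigma^2I_m)$, the noise $Z\sim\mathcal N(0,I_m)$ and the message $M$, uniform on $\lceil 2^{mR}\rceil$ values, are independent. The encoder maps $(M,S)$ to $X=S+V$. The decoder maps $Y=X+Z$ to $(\hat M,\hat X)$. A sequence of codes is *reliable* if $\Pr(\hat M\ne M)\to0$.

Let $\mathrm{MMSE}(P,R)$ be the infimum of $\limsup\|X-\hat X\|_*^2$ over reliable sequences with $\mathbb E[\|V\|^2\mid M]\le P$ for every message. Let $J_{\rm opt}$ be the infimum of $\limsup\,(k^2\|V\|_*^2+\|X-\hat X\|_*^2)$ over all reliable sequences.

With $Q=\sigma^2+P+2\rho$, define
$$\ell(P)=\inf_{\substack{|\rho|\le\sigma\sqrt P\\ Q\ge N-1}}\ \sup_{\gamma\ne0}\ \frac1{\gamma^2}\left[\left(\sqrt{\frac{\sigma^2N}{1+Q}}-\sqrt{(1-\gamma)^2\sigma^2+\gamma^2P-2\gamma(1-\gamma)\rho}\right)^{+}\right]^2,$$
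$$R_0(P)=\sup_{\substack{-\sigma\sqrt P\le\rho\le0\\ Q>0}}\frac12\log\frac{(P\sigma^2-\rho^2)(1+Q)}{\sigma^2Q},$$
$$L=\inf_{P\ge N-1}\big(k^2P+\ell(P)\big),\qquad U=k^2(N-1)+\min\{k^2,\ k^2\sigma^2,\ d\}.$$

**Theorem.**

**(a)** Reliable communication with power $P$ requires $P\ge N-1$, and then $\mathrm{MMSE}(P,R)\ge\ell(P)$. For $R=0$ this bound holds at every blocklength.

**(b)** $\mathrm{MMSE}(P,R)=0$ if and only if $R\le R_0(P)$.

**(c)** $L\le J_{\rm opt}\le U\le 3L$.

The achievability claims in (b) and (c) use linear scaling combined with dirty-paper coding.

## 2. Previous work and what is new

Parts (a) and (b) are Theorem 1, Corollary 1 and Theorem 4 of Grover, Wagner and Sahai [1]. Their Theorem 5 is $L\le J_{\rm opt}\le16L$, with the same $L$. I know of no better proved constant valid at all rates.

The case $R=0$ is the vector Witsenhausen problem. There Grover and Sahai [2] proved a factor of 11. The smaller factors 2 in [2] and 1.3 in [1] are numerical observations about optimized schemes, and are not proved here. Choudhuri and Mitra [3] assert that linear plus dirty-paper coding is exactly optimal at $R=0$; I neither verify nor use that assertion.

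The longest part of [1] shows that the decoder recovers the chosen *codeword*, and not only its message. The difficulty is that the channel output depends on the competing codewords. Several methods for this step are known:

- Lapidoth and Tinguely [4] give a geometric analysis.
- Appendix A of [1] and Minero, Lim and Kim [5] bound the conditional law of an unchosen codeword.
- Yassaee, Aref and Gohari [6] use stochastic encoders and decoders with Jensen's inequality.
- Li and Anantharam [7] give the shortest argument I know. It rests on their Poisson matching lemma, which has its own proof using Poisson processes.

The present proof has two new ingredients.

1. **Deletion (Lemma 2).** A three-sentence argument gives the ordinary union bound, with no loss for dependence. It needs no conditional codeword distributions, likelihood ratios or point processes. Leave-one-out reasoning is standard in probability and learning theory, but I do not know of an earlier use for this step.
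2. **The inequality $\sqrt P+\sqrt D\ge\sqrt{Nd}$ (Section 6).** It replaces the five parameter regions and the numerical estimates in Appendix C of [1], and gives the factor 3.

The converse uses the idea of [1], applied directly to vectors and to all rates at once. The code is Costa's [8], with the scaling of [2] and spherical codewords as in [4, 9]. No coding theorem is assumed. Beyond basic probability and entropy identities, we use only Fano's inequality, the Gaussian maximum-entropy bound, and the density of one coordinate of a uniform point on a sphere.

## 3. The converse: proof of (a)

Represent the host by the point $\sigma\in\mathbb C$ and the modified host by a point $x\in\mathbb C$. If $P=|x-\sigma|^2$ and $\rho=\sigma(\operatorname{Re}x-\sigma)$, then
$$|x|^2=Q,\qquad |\sigma-\gamma x|^2=(1-\gamma)^2\sigma^2+\gamma^2P-2\gamma(1-\gamma)\rho. \tag{1}$$
For $D\ge0$, call $(x,D)$ *admissible* if $|x-\sigma|^2\ge N-1$ and
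$$|\sigma-\gamma x|+|\gamma|\sqrt D\ \ge\ \sigma\sqrt{\frac N{1+|x|^2}}\qquad\text{for all }\gamma\in\mathbb R. \tag{2}$$
The case $\gamma=0$ says $Q\ge N-1$. So $\ell(P)$ is the infimum of $D$ over admissible pairs with $|x-\sigma|^2=P$, and
$$L=\inf\{k^2|x-\sigma|^2+D:\ (x,D)\text{ admissible}\}. \tag{3}$$

**Lemma 1.** Suppose a reliable sequence of codes, or a subsequence of one, has $\limsup\|V\|_*^2\le P$ and $\limsup\|X-\hat X\|_*^2\le D$, both finite. Then $(x,D)$ is admissible for some $x$ with $|x-\sigma|^2=P$.

*Proof.* Fano's inequality gives $I(M;Y\mid S)\ge mR_m$ with $R_m\to R$. Hence
$$h(S,Y)=h(S)+h(Y\mid S,M)+I(M;Y\mid S)\ge h(S)+h(Z)+mR_m.$$
Since $Y-S=V+Z$ and $\hat X$ is a function of $Y$, we also have
$$h(S,Y)\le h(S)+h(V+Z),\qquad h(S,Y)\le h(Y)+h(S-\gamma\hat X).$$
Apply $h(A)\le\frac m2\log(2\pi e\|A\|_*^2)$, which is an equality for $S$ and $Z$, and then the triangle inequality. This gives
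$$2^{2R_m}\le1+\|V\|_*^2,\qquad \sigma^22^{2R_m}\le(1+\|X\|_*^2)\big(\|S-\gamma X\|_*+|\gamma|\,\|X-\hat X\|_*\big)^2. \tag{4}$$

Pass to a subsequence on which $\mathbb E\langle S,V\rangle\to\rho$. By Cauchy–Schwarz, $|\rho|\le\sigma\sqrt P$, so some $x$ has these values of $P$ and $\rho$. Expanding squares and using (1) gives $\limsup\|X\|_*\le|x|$ and $\limsup\|S-\gamma X\|_*\le|\sigma-\gamma x|$. Now take limits in (4). ∎

This proves the asymptotic claims of (a); for the power requirement alone, take $\hat X=0$. When $R=0$, take $R_m=0$ and $\rho=\mathbb E\langle S,V\rangle$. No limit is then needed, so the bound holds for every $m$.

## 4. The code

### Deleting a codeword

**Lemma 2.** Let $T_1,\dots,T_n,\Omega$ be independent, with $n\ge2$. Let $K$ be the index minimizing a score $\varphi_j(T_j,\Omega)\in[0,\infty]$, with ties going to the lowest index. Let $Y=\psi_K(T_K,\Omega)$. Suppose a relation "matches" satisfies $\Pr(T_j\text{ matches }y)\le q$ for every $j$ and every fixed $y$. Then
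$$\Pr(T_j\text{ matches }Y\text{ for some }j\ne K)\le nq.$$

*Proof.* Let $Y^{(j)}$ be the output of the same rule with index $j$ deleted. It is independent of $T_j$, and it equals $Y$ whenever $K\ne j$. So the probability is at most $\sum_j\Pr(T_j\text{ matches }Y^{(j)})\le nq$. ∎

### Dirty-paper coding

Call $(P,D)$ *approachable* if, for every $\delta>0$ and all large $m$, some code satisfies
$$\Pr\big(\hat M=M,\ \|V\|^2\le P+\delta,\ \|X-\hat X\|^2\le D+\delta\big)\ge1-\delta. \tag{5}$$
By definition, approachability is preserved by taking limits and by increasing $P$ or $D$.

Fix $\alpha,\beta\in\mathbb R$ and $p>0$. Let $\bar S,\bar W,\bar Z$ be independent centered Gaussian scalars with variances $\sigma^2,p,1$, and put
$$\bar X=(1-\beta)\bar S+\bar W,\qquad \bar T=\alpha(1-\beta)\bar S+\bar W,\qquad \bar Y=\bar X+\bar Z.$$

**Proposition 3.** If $N<p/\operatorname{Var}(\bar T\mid\bar Y)$, then
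$$\big(\beta^2\sigma^2+p,\ \operatorname{Var}(\bar X\mid\bar T,\bar Y)\big)$$
is approachable, by codes whose decoder recovers the chosen codeword with probability tending to 1.

*Proof.* Put $\iota(u)=-\frac12\log(1-u^2)$ and $\iota_\varepsilon(u)=\iota((|u|-\varepsilon)^+)$. Let $T$ be uniform on a sphere centered at the origin, and fix $y\ne0$. The cosine of the angle between them has density proportional to $2^{-(m-3)\iota(u)}$ on $(-1,1)$. Since $L^n$ norms on an interval tend to the supremum norm,
$$\Pr\big(|\cos(T,y)-u|\le\varepsilon\big)=2^{-m(\iota_\varepsilon(u)+o(1))} \tag{6}$$
for fixed $|u|<1$ and $\varepsilon>0$. This probability does not depend on $y$.

Let $r$ and $t$ be the correlation coefficients of $\bar T$ with $\bar S$ and with $\bar Y$. Then $p=(1-r^2)\operatorname{Var}\bar T$ and $\operatorname{Var}(\bar T\mid\bar Y)=(1-t^2)\operatorname{Var}\bar T$. So the hypothesis says $R+\iota(r)<\iota(t)$. Choose $b>\iota(r)$ and $\varepsilon>0$ with $R+b<\iota_\varepsilon(t)$.

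*The scheme.* Give each message $\lceil2^{mb}\rceil$ codewords, all independent and uniform on the sphere $\|T\|^2=\operatorname{Var}\bar T$. Among the codewords of $M$, the encoder picks the $T$ minimizing $|\cos(T,S)-r|$, and sends
$$X=T+(1-\alpha)(1-\beta)S.$$
Say that $T_j$ *matches* $y$ if $y\ne0$ and $|\cos(T_j,y)-t|\le\varepsilon$. If exactly one codeword $\hat T$ matches $Y$, the decoder outputs its message and $\hat X=\lambda_1\hat T+\lambda_2Y$, where $\mathbb E[\bar X\mid\bar T,\bar Y]=\lambda_1\bar T+\lambda_2\bar Y$. Otherwise its output is arbitrary.

*The chosen codeword matches.* For each $\delta>0$, (6) gives
$$\Pr\big(|\cos(T,S)-r|>\delta\big)\le\exp\big(-2^{m(b-\iota_\delta(r)+o(1))}\big)\to0.$$
Also $\|S\|^2\to\sigma^2$ and $\|Z\|^2\to1$ in probability. Since $Z$ is independent of $(S,T)$, both $\langle Z,S\rangle$ and $\langle Z,T\rangle$ have mean 0 and variance $O(1/m)$. Thus the Gram matrix of $(S,T,Z)$ converges in probability to the covariance matrix of $(\bar S,\bar T,\bar Z)$. Consequently, in probability,
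$$\cos(T,Y)\to t,\qquad\|V\|^2\to\beta^2\sigma^2+p,\qquad\|X-\lambda_1T-\lambda_2Y\|^2\to\operatorname{Var}(\bar X\mid\bar T,\bar Y).$$

*No other codeword matches.* Apply Lemma 2 with $\Omega=(M,S,Z)$, giving infinite score to the codewords of other messages. By (6), a false match has probability at most $2^{m(R+b-\iota_\varepsilon(t)+o(1))}\to0$.

So the event in (5), together with $\hat T=T$, has probability tending to 1 on average over codebooks. Fix a codebook that is at least as good as the average. ∎

**Remark.** With $\tau=(1-\beta)^2\sigma^2$, the hypothesis reads
$$2^{2R}<\frac{p(p+\tau+1)}{p\tau(1-\alpha)^2+p+\alpha^2\tau},$$
which is the rate condition of [1, Theorem 2]. Lemma 2 also applies to the typicality encoder used there. A uniform choice among eligible codewords is obtained by giving them independent uniform scores, and giving all others infinite score.

### From probabilities to expectations

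The next lemma enforces the exact power constraint for each message. It also lets us reach the endpoint $R=R_0(P)$. Occasionally switching the encoder off is a familiar power-control device; see [10].

**Lemma 4.** If $(P,D)$ is approachable and $P>0$, then $\mathrm{MMSE}(P,R)\le D$.

*Proof.* Choose codes satisfying (5) with $\delta=\delta_m\to0$. Fix a set $A_m$ with $\Pr(S\in A_m)=\delta/(P+\delta)$. Reset $V$ to 0 whenever $\|V\|^2>P+\delta$ or $S\in A_m$. For every message, the expected power is now at most $(P+\delta)\Pr(S\notin A_m)=P$.

Next, project $\hat X$ onto the ball of radius 2 about $Y$. This does not increase the error when $\|Z\|\le2$, and it always ensures $\|X-\hat X\|\le2+\|Z\|$.

Outside an event $B_m$ of vanishing probability, we still have $\hat M=M$ and $\|X-\hat X\|^2\le D+\delta$. By Cauchy–Schwarz, $B_m$ contributes at most $\big(\mathbb E(2+\|Z\|)^4\Pr(B_m)\big)^{1/2}\to0$ to the mean-square error. ∎

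## 5. Perfect recovery: proof of (b)

For $x=u+iv$, put
$$g(x)=v^2+\frac{v^2}{u^2+v^2}\quad(x\ne0),\qquad g(0)=1.$$
Let $C$ be the circle $|x-\sigma|^2=P$. The function $g$ is continuous on $C$. Indeed, $C$ contains 0 only when $P=\sigma^2$, and then $g(x)=(1-|x|^2/(4\sigma^2))(1+|x|^2)$ on $C$.

Since $v^2=P-\rho^2/\sigma^2$, the argument of the logarithm in $R_0(P)$ is $g(x)$. Replacing a positive $\rho$ by $-\rho$ preserves $v^2$ and decreases $|x|$, so it does not decrease $g$. Therefore
$$R\le R_0(P)\iff g(x)\ge N\text{ for some }x\in C. \tag{7}$$

*Necessity.* Suppose $\mathrm{MMSE}(P,R)=0$. Apply Lemma 1 for each $D>0$ and let $D\downarrow0$. By compactness, $(x,0)$ is admissible for some $x\in C$. If $x=0$, then (2) says $N\le1=g(0)$. Otherwise $\min_\gamma|\sigma-\gamma x|=\sigma|v|/|x|$, and (2) says $g(x)\ge N$.

*Sufficiency.* Suppose $x\in C$ and $g(x)\ge N$. In Proposition 3 take $\alpha=1$, $\beta=1-u/\sigma$ and any $p>v^2$. Then $\bar T=\bar X$, so $\operatorname{Var}(\bar X\mid\bar T,\bar Y)=0$. Moreover,
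$$\frac p{\operatorname{Var}(\bar T\mid\bar Y)}=p+\frac p{u^2+p}>g(x)\ge N.$$
The power is $(\sigma-u)^2+p$. Letting $p\downarrow v^2$ shows that
$$g(x)\ge N\ \Longrightarrow\ (|x-\sigma|^2,\,0)\text{ is approachable}. \tag{8}$$
Here $P>0$, because $g(\sigma)=0$. Lemma 4 gives $\mathrm{MMSE}(P,R)=0$. ∎

## 6. The factor 3: proof of (c)

**$L\le J_{\rm opt}$.** Given a reliable sequence of finite cost, pass to a subsequence on which power and distortion both converge. Apply Lemma 1 and (3).

**$J_{\rm opt}\le U$.** By Lemma 4, $J_{\rm opt}\le k^2P+D$ for every approachable pair; for $P=0$, take a limit. Applying (8) to $x=\sigma+i\sqrt N$ and to $x=i\sqrt{N-1}$ shows that
$$(N,\,0)\quad\text{and}\quad(N-1+\sigma^2,\,0)$$
are approachable.

For a third pair, take Costa's parameters $\beta=0$, $p>N-1$ and $\alpha=p/(1+p)$. Then
$$\bar T-\alpha\bar Y=\frac{\bar W-p\bar Z}{1+p}$$
is orthogonal to $\bar Y$ and has variance $p/(1+p)$. So $p/\operatorname{Var}(\bar T\mid\bar Y)=1+p>N$, and Proposition 3 applies. Projecting $\bar Z=\bar Y-\bar X$ onto these two orthogonal variables gives
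$$\operatorname{Var}(\bar X\mid\bar T,\bar Y)=1-\frac p{1+p}-\frac1{1+p+\sigma^2}\le\frac{\sigma^2}{N(N+\sigma^2)}\le d.$$
Letting $p\downarrow N-1$ shows that $(N-1,d)$ is approachable. The least cost among the three pairs is $U$. Keeping $\sigma^2/(N(N+\sigma^2))$ in place of $d$ also recovers the upper bound of [1, Theorem 3].

**$U\le3L$.** Let $(x,D)$ be admissible, with $P=|x-\sigma|^2$ and $Q=|x|^2$. We claim that
$$\sqrt P+\sqrt D\ge\sqrt{Nd}. \tag{9}$$
If $Q\le\sigma^2$, this follows from (2) with $\gamma=1$. Otherwise take $\gamma=\sigma^2/Q<1$. Then
$$|\sigma-\gamma x|^2=\gamma\,(Q-2\sigma\operatorname{Re}x+\sigma^2)=\gamma P.$$
Dividing (2) by $\sqrt\gamma$ gives $\sqrt P+\sqrt{\gamma D}\ge\sqrt{NQ/(1+Q)}\ge\sqrt{Nd}$, which proves (9).

By (9) and Cauchy–Schwarz, $Nd\le\frac32P+3D$. Let $\mu=\min\{k^2,k^2\sigma^2,d\}$. The number $\mu/d=\mu+\mu/\sigma^2$ is at most $\mu+k^2$ and at most 1. Multiplying by it gives
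$$\mu N\le\tfrac32(k^2+\mu)P+3D.$$
Since $\mu\le k^2$ and $N-1\le P$, we also have
$$(k^2-\mu)(N-1)\le\tfrac32(k^2-\mu)P.$$
Adding the last two inequalities yields
$$U=k^2(N-1)+\mu\le3(k^2P+D).$$
By (3), $U\le3L$. ∎

## References

1. P. Grover, A. B. Wagner and A. Sahai, *Information embedding and the triple role of control*, IEEE Trans. Inf. Theory 61 (2015). Theorem numbers refer to arXiv:1306.5018.
2. P. Grover and A. Sahai, *Witsenhausen's counterexample as assisted interference suppression*, Int. J. Systems, Control and Communications 2 (2010).
3. C. Choudhuri and U. Mitra, *On Witsenhausen's counterexample: the asymptotic vector case*, IEEE Information Theory Workshop, 2012.
4. A. Lapidoth and S. Tinguely, *Sending a bivariate Gaussian over a Gaussian MAC*, IEEE Trans. Inf. Theory 56 (2010).
5. P. Minero, S. H. Lim and Y.-H. Kim, *Hybrid coding: an interface for joint source–channel coding and network communication*, arXiv:1306.0530.
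6. M. H. Yassaee, M. R. Aref and A. Gohari, *A technique for deriving one-shot achievability results in network information theory*, arXiv:1303.0696.
7. C. T. Li and V. Anantharam, *A unified framework for one-shot achievability via the Poisson matching lemma*, arXiv:1812.03616.
8. M. H. M. Costa, *Writing on dirty paper*, IEEE Trans. Inf. Theory 29 (1983).
9. C. E. Shannon, *Probability of error for optimal codes in a Gaussian channel*, Bell System Technical Journal 38 (1959).
10. W. Yang, G. Caire, G. Durisi and Y. Polyanskiy, *Optimum power control at finite blocklength*, arXiv:1406.5422.
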